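\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{question}[equation]{Question}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\matM}{\mathsf{M}}
\newcommand{\matN}{\mathsf{N}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\scrU}{\mathscr{U}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\scrG}{\mathscr{G}}
\newcommand{\minus}{\smallsetminus}
\newcommand{\Xbar}{\overline{X}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
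\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}

\title[Class groups of matroidal hypersurfaces]{Matroidal hypersurfaces, their class groups, and representability of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\chi$ be any polynomial whose monomials are the bases of a $3$-connected matroid with at least four elements. We prove that the divisor class group of its hypersurface is $0$, $\ZZ$ or $\ZZ/2$. The group is nonzero exactly when $\chi$ is the determinant of a linear combination of rank one matrices. It is $\ZZ/2$ exactly when $\chi$ is a configuration polynomial, and exactly when the singular locus has codimension three. In all other cases the hypersurface is terminal in characteristic zero.

Consequently: a) singularities detect whether the matroid is representable; b) the class groups of the basis polynomial in characteristics $0$, $2$ and $3$ detect whether it is regular, sixth-root-of-unity, binary, quaternary or ternary; c) for almost all matroids, every such hypersurface is factorial. We also determine the dimension of the jets over the singular locus, and show that the class group attached to a Feynman diagram is governed by the Gram rank of its external momenta.
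\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{matroid support polynomial} on a matroid $\matM$ with ground set $E$ is a sum $\chi=\sum_B c_Bx^B$ over the bases of $\matM$, with arbitrary nonzero coefficients in an algebraically closed field $\KK$. Taking all $c_B=1$ gives the \emph{basis polynomial} $\Psi_\matM$. If $\matM$ is the column matroid of a matrix $A$ of full row rank, a second example is the \emph{configuration polynomial} $\det(A\diag(x)A^T)$ of \cite{BEK,Patterson}. Both generalize the Kirchhoff and first Symanzik polynomials of a graph.

Denham, Schulze and Walther proved that a configuration hypersurface of a connected matroid of rank at least two has singular locus of codimension three in $\KK^E$, and observed that basis polynomials can behave differently \cite{DSW}. Bath and Walther then showed that every support polynomial of a connected matroid of positive rank has rational singularities \cite{BW}. This is now known for all irreducible square-free polynomials \cite{BMW}, also in a positive characteristic version \cite{CDNV}. Resolutions and incidence varieties of configuration hypersurfaces are studied in \cite{BDSW,BM}.

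Rationality holds for all coefficients and all connected matroids, so it cannot distinguish between them. In \cite[\S7.1]{BW} the problem is posed of describing the support polynomials that have a given geometric property, with the codimension of the singular locus as an example. We solve it for two natural strengthenings of rationality and normality, namely terminality and factoriality. The only obstruction to either turns out to be a linear representation.

\medskip

Write $X_\chi\subseteq\KK^E$ for the hypersurface of $\chi$. In this article, $3$-connected matroids are understood to have at least four elements. Theorem \ref{thm-msp} and Corollary \ref{cor-terminal} combine to give:

\begin{thm}\label{thm-A}
Let $\chi$ be a support polynomial on a $3$-connected matroid of rank $r$. Exactly one of the following holds, where $A,B$ denote matrices in $\KK^{r\times E}$.
\begin{enumerate}[label=(\alph*)]
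\item $\chi=\det(A\diag(x)A^T)$ for some $A$. Then $\Cl(X_\chi)=\ZZ/2$, and $\Sing X_\chi$ has codimension $3$ in $\KK^E$.
\item $\chi=\det(A\diag(x)B^T)$ for some $A,B$, but $\chi$ is not as in \textup{(a)}. Then $\Cl(X_\chi)=\ZZ$, and $\Sing X_\chi$ has codimension $4$.
\item $\chi$ has neither form. Then $\KK[E]/(\chi)$ is factorial, and $\Sing X_\chi$ has codimension at least $4$.
\end{enumerate}
In characteristic zero, $X_\chi$ is terminal precisely in cases \textup{(b)} and \textup{(c)}.
\end{thm}

In particular, the codimension theorem of \cite{DSW} has a converse: a $3$-connected matroid is representable over $\KK$ if and only if it supports a polynomial with singular locus of codimension three. For asymptotically almost all matroids, case (c) holds for \emph{every} choice of coefficients (Corollary \ref{cor-almost-all}).

For basis polynomials there are no coefficients to choose, and the class group is an invariant of the matroid and the characteristic. It recognizes five classical classes of matroids.

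\begin{thm}\label{thm-B}
Let $\matM$ be $3$-connected. The class group of $X_{\Psi_\matM}$ is zero, except in the following cases.
\begin{center}
\begin{tabular}{c|c|c}
$\operatorname{char}\KK$ & $\Cl=\ZZ/2$ & $\Cl=\ZZ$\\ \hline
$\neq 2,3$ & $\matM$ regular & $\matM$ sixth-root-of-unity, not regular\\
$2$ & $\matM$ binary & $\matM$ quaternary, not binary\\
$3$ & $\matM$ ternary & never
\end{tabular}
\end{center}
\end{thm}

Corollary \ref{cor-all-matroids} decides factoriality of basis hypersurfaces without assuming $3$-connectivity.

\medskip

Our method is to study the locus where the deletion and the contraction of $\chi$ at one element both vanish. In a product of projective lines, all multidegrees of this locus equal two. Tutte's Linking Theorem forces all multidegrees of each of its components to be positive. So the locus is integral, or has two components, or is a double component, and these are the three cases of Theorem \ref{thm-A}. The argument applies to a larger class of square-free polynomials that we call \emph{linked}. It includes the inhomogeneous matroidal and flag matroidal polynomials of \cite{BW} whose lowest term is supported on a $3$-connected matroid.

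The closest earlier work on the determinantal side concerns the \emph{Rayleigh differences} $\Delta_{ij}=\partial_if\,\partial_jf-f\,\partial_i\partial_jf$ of a square-free polynomial $f$. Kummer, Plaumann and Vinzant \cite{KPV}, and Al Ahmadieh and Vinzant \cite{AV1}, characterize symmetric determinants by the condition that all $\Delta_{ij}$ be squares. Nonsymmetric determinants are built from compatible factorizations of all $\Delta_{ij}$ in \cite{AV2}. We borrow their adjugate construction, which goes back to Dixon. For linked polynomials we find that a \emph{single} Rayleigh difference decides the matter, and that no compatibility need be assumed. That basis polynomials of sixth-root-of-unity matroids are determinants was used in \cite{COSW}.

\medskip

The trichotomy has a physical meaning. Let $\scrU$ and $\scrF_0$ be the Symanzik polynomials of a Feynman diagram, and $\scrG$ its Lee--Pomeransky polynomial. The precise kinematic hypothesis below is stated in Section \ref{sec-Feynman}.

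\begin{thm}\label{thm-C}
In characteristic zero, consider a Feynman diagram with $3$-connected graphic matroid and nondegenerate kinematics. Let $\rho$ be the rank of the Gram matrix of the external momenta. The hypersurface of $x_0\scrU+\scrF_0$ has class group $\ZZ/2$, $\ZZ$ or $0$ according as $\rho=1$, $\rho=2$ or $\rho\geq3$. For all masses, $X_\scrG$ is terminal if $\rho\geq2$, and factorial if $\rho\geq3$.
\end{thm}

Section \ref{sec-basic} collects background. Section \ref{sec-linked} proves the trichotomy for linked polynomials. Section \ref{sec-msp} applies it to matroid support polynomials, and Section \ref{sec-basis} to basis polynomials. Section \ref{sec-jets} treats terminality and answers the question on the dimension of jets in \cite[\S7.4]{BW}. Feynman diagrams are the subject of Section \ref{sec-Feynman}, and we close with some open questions.

\section{Basic Notions}\label{sec-basic}

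The following notation is in force throughout.
\begin{itemize}
\item $\KK$ is algebraically closed, of any characteristic unless stated otherwise.
\item $E$ is a set of size $n$, $\KK[E]=\KK[x_e\mid e\in E]$, $x^S=\prod_{e\in S}x_e$, and $\partial_e=\partial/\partial x_e$.
\item $\PP_S=(\PP^1)^S$ for $S\subseteq E$. The empty variety has dimension $-\infty$.
\item $\min(f)$ is the nonzero homogeneous part of $f$ of least degree.
\end{itemize}

\subsection{A Primer on Matroids}

Our reference is \cite{Oxley}. The \emph{connectivity function} of $\matM$ is
\[
\lambda_\matM(S)=\rank(S)+\rank(E\minus S)-\rank(E).
\]
We call $\matM$ \emph{$3$-connected} if it is connected, $n\geq4$, and $\lambda_\matM(S)\geq2$ whenever $S$ and $E\minus S$ both have at least two elements.

\begin{thm}[Tutte's Linking Theorem, {\cite[Thm.~8.5.2]{Oxley}}]\label{thm-linking}
For disjoint $I,J\subseteq E$ there is a minor $\matN$ of $\matM$ with ground set $I\cup J$ such that
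\[
\lambda_\matN(I)=\min\{\lambda_\matM(S)\mid I\subseteq S\subseteq E\minus J\}.
\]
\end{thm}

For a basis $T$, the \emph{fundamental graph} $\Gamma_T$ is the bipartite graph on $E$ in which $i\in T$ and $j\notin T$ are adjacent when the symmetric difference $T\triangle\{i,j\}$ is a basis. If $\matM$ is connected then so is $\Gamma_T$ \cite[\S4.3]{Oxley}. If the subgraph induced on $S$ has a unique perfect matching, then $T\triangle S$ is a basis \cite[Thm.~39.13]{Schrijver}.

A matroid is \emph{binary}, \emph{ternary} or \emph{quaternary} if it is representable over $\FF_2$, $\FF_3$ or $\FF_4$. It is \emph{regular} (resp.\ \emph{sixth-root-of-unity}) if it is represented by a complex matrix all of whose nonzero minors are $\pm1$ (resp.\ sixth roots of unity).

\subsection{Square-free Polynomials}

A nonzero $f\in\KK[E]$ is \emph{square-free} if it has degree at most one in each variable. We homogenize $f$ to a form of multidegree $(1,\dots,1)$, whose divisor is $\Xbar_f\subseteq\PP_E$. Then $X_f=\Xbar_f\cap\KK^E$ has coordinate ring $R_f=\KK[E]/(f)$. Setting $x_e=\infty$ turns $f$ into $\partial_ef$.

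The group $\mathrm{GL}_2(\KK)^E$ acts on these forms, and we call polynomials in one orbit \emph{equivalent}. We call $f$ \emph{monic} if the coefficient of $x^E$ is $1$. Every $f$ is equivalent to a monic polynomial: move a point outside $\Xbar_f$ to $(\infty,\dots,\infty)$.

For $i\neq j$ the \emph{Rayleigh difference} is
\begin{equation}\label{eqn-Rayleigh}
\Delta_{ij}=\Delta_{ij}(f)=\partial_if\cdot\partial_jf-f\cdot\partial_i\partial_jf.
\end{equation}
Up to sign it is the determinant of $f$ viewed as a bilinear form on $\PP_{\{i,j\}}$. In particular it does not involve $x_i$ or $x_j$. If $f=\det(\diag(x)+C)$ with $C\in\KK^{E\times E}$, then the entries $g_{ij}$ of $\adj(\diag(x)+C)$ have degree at most one in each variable, and the Desnanot--Jacobi identity gives
\begin{equation}\label{eqn-Dodgson}
g_{ii}=\partial_if,\qquad g_{ij}g_{ji}=\Delta_{ij}.
\end{equation}

\subsection{A Primer on Class Groups}

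Let $R$ be a normal Noetherian domain. It is factorial if and only if $\Cl(R)=0$. For $0\neq a\in R$ there is Nagata's exact sequence
\begin{equation}\label{eqn-Nagata}
R[1/a]^\times\xrightarrow{\ \dv\ }\bigoplus_{\mathfrak p\ni a}\ZZ\cdot\mathfrak p\longrightarrow\Cl(R)\longrightarrow\Cl(R[1/a])\longrightarrow0,
\end{equation}
where $\mathfrak p$ runs over primes of height one. If $R$ is a positively graded $\KK$-algebra, it has the same class group as its localization at the origin. See \cite{Fossum} for these facts. By Grothendieck's theorem, a local complete intersection ring that is regular in codimension three is factorial \cite[XI, Cor.~3.14]{SGA2}.

\section{Class Groups of Linked Polynomials}\label{sec-linked}

An irreducible closed subset of $\PP_E$ is an \emph{$e$-cylinder} if it is a union of fibers of $\PP_E\to\PP_{E\minus\{e\}}$.

\begin{dfn}\label{dfn-linked}
For square-free $f$ and $I\subseteq E$, put
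\[
Z_I=\{y\in\PP_{E\minus I}\mid \PP_I\times\{y\}\subseteq\Xbar_f\}.
\]
We call $f$ \emph{linked} if $n\geq4$ and $\dim Z_I\leq n-5$ for every two-element set $I$. Equivalently, $n\geq 4$ and no subvariety of $\Xbar_f$ of dimension at least $n-2$ is a cylinder in two different directions.
\end{dfn}

This property is invariant under equivalence. For the rest of the section $f$ is linked.

\begin{lem}\label{lem-integral}
The divisor $\Xbar_f$ is integral and normal, and each slice $\Xbar_f\cap\{x_e=c\}$ with $c\in\PP^1$ is an integral divisor on it. The group $\Cl(X_f)$ depends only on the equivalence class of $f$.
\end{lem}

\begin{proof}
Let $F$ be the form defining $\Xbar_f$, or its restriction to $x_e=c$. It involves at least three variables. It is nonzero, since otherwise $Z_I$ would contain $\{x_e=c\}$ for any pair $I\not\ni e$. Suppose $F=gh$ is a proper factorization. The factors use disjoint variables, and we may assume that $h$ uses a pair $I$. Then $Z_I$ contains $\{g=0\}$, respectively $\{x_e=c,\ g=0\}$, and has dimension at least $n-4$. Hence $F$ is irreducible.

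In any affine chart, $\Var(f,\partial_ef)$ therefore has pure dimension $n-2$, and the closures of its components are $e$-cylinders. An $(n-2)$-dimensional component of the singular locus would thus be a cylinder in every direction. So $\Xbar_f$ is normal by Serre's criterion.

Finally, $\Cl(X_f)$ is the quotient of $\Cl(\Xbar_f)$ by the classes of the prime divisors $x_e=\infty$, and $x_e=\infty$ is linearly equivalent to $x_e=c$.
\end{proof}

\subsection{The Deletion-Contraction Locus}

Write $f=ax_e+b$ with $a,b\in\KK[E\minus\{e\}]$. By Lemma \ref{lem-integral}, $a$ and $b$ define distinct integral divisors of multidegree $(1,\dots,1)$ in $\PP_{E\minus\{e\}}$. Their scheme-theoretic intersection is the \emph{Deletion-Contraction locus} $L_e$. It has pure dimension $n-3$. The prime divisors of $\Xbar_f$ that are $e$-cylinders are exactly the $\PP_{\{e\}}\times D$ with $D$ a component of $L_e$.

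For such a component and distinct $j,l\neq e$, let $d_{jl}(D)$ be the intersection number of $D$ with a fiber of $\PP_{E\minus\{e\}}\to\PP_{E\minus\{e,j,l\}}$. It is the degree of $D\to\PP_{E\minus\{e,j,l\}}$ if this map is dominant, and zero otherwise. Two curves of bidegree $(1,1)$ have intersection number two. So if $[L_e]=\sum m_D[D]$, then
\begin{equation}\label{eqn-two}
\sum_D m_D\,d_{jl}(D)=2.
\end{equation}

\begin{prop}\label{prop-positive}
Every component $D$ of $L_e$ has $d_{jl}(D)\geq1$ for all $j,l$. In particular, no coordinate is constant on $D$.
\end{prop}

\begin{proof}
Put $S=\{e,j,l\}$. Suppose that the image $Y$ of $D$ in $\PP_{E\minus S}$ is a proper subset. Then $\dim Y$ is $n-5$ or $n-4$. In the first case $D=\PP_{\{j,l\}}\times Y$, so $\PP_S\times Y\subseteq\Xbar_f$ contradicts Definition \ref{dfn-linked}.

In the second case, the fiber of $D$ over any $y\in Y$ contains a curve $C\subseteq\PP_{\{j,l\}}$. The trilinear form $f_y$ that $f$ induces on $\PP_S\times\{y\}$ vanishes on $\PP_{\{e\}}\times C$. It is therefore zero or reducible, and a reducible trilinear form has a factor involving only one variable. In either event $y$ lies in the image of $Z_I$ for some pair $I\subset S$. Hence one of these three sets $Z_I$ has dimension at least $n-4$, a contradiction.

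For the last statement, given $k\neq e$, choose $j,l$ different from $k$.
\end{proof}

By \eqref{eqn-two} and Proposition \ref{prop-positive} there are only three possibilities.

\begin{dfn}
We call $f$ \emph{inert} at $e$ if $[L_e]=[D]$, \emph{split} at $e$ if $[L_e]=[D]+[D']$ with $D\neq D'$, and \emph{ramified} at $e$ if $[L_e]=2[D]$. All $d_{jl}$ equal $2$ in the first case, and all equal $1$ in the other two.
\end{dfn}

\begin{prop}\label{prop-class}
The group $\Cl(X_f)$ is $0$, $\ZZ$ or $\ZZ/2$ according as $f$ is inert, split or ramified at $e$. It is generated by any one component of $\dv(\partial_ef)$. Moreover, $R_f^\times=\KK^\times$.
\end{prop}

\begin{proof}
With $a=\partial_ef$ we have $R_f[1/a]=\KK[E\minus\{e\}][1/a]$. This ring is factorial, and its units are $\KK^\times a^\ZZ$ because $a$ is irreducible. Also $R_f/(a)=(\KK[E\minus\{e\}]/(a,b))[x_e]$, and no component of $L_e$ lies at infinity. So the divisor of $a$ on $X_f$ has the same components and multiplicities as $\PP_{\{e\}}\times L_e$. By \eqref{eqn-Nagata}, the class group is $\ZZ/\ZZ$, $\ZZ^2/\ZZ(1,1)$ or $\ZZ/2\ZZ$. Since $a$ is not a unit of $R_f$, the units are constant.
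\end{proof}

Thus the type of $f$ depends neither on $e$ nor on the choice of $f$ in its equivalence class, and we simply call $f$ inert, split or ramified.

\subsection{Rayleigh Differences and Determinants}

\begin{lem}\label{lem-Rayleigh}
Let $g$ be an irreducible factor of $\Delta_{ij}$. On $X_f$ we have $\dv(g)=C_i+C_j$, where $C_i$ is a component of $\dv(\partial_if)$ and $C_j$ is a component of $\dv(\partial_jf)$. The assignment $g\mapsto C_i$ is a bijection, preserving multiplicities, from the irreducible factors of $\Delta_{ij}$ to the components of $\dv(\partial_if)$. Consequently:
\begin{enumerate}[label=(\alph*)]
\item if $f$ is inert, $\Delta_{ij}$ is irreducible, of degree two in each $x_l$ with $l\neq i,j$;
\item if $f$ is split, $\Delta_{ij}$ is a product of two coprime irreducible square-free polynomials;
\item if $f$ is ramified, $\Delta_{ij}$ is the square of an irreducible square-free polynomial.
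\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eqn-Rayleigh}, $\Delta_{ij}$ is nonzero in the domain $R_f$, and
\begin{equation}\label{eqn-div}
\dv(\Delta_{ij})=\dv(\partial_if)+\dv(\partial_jf).
\end{equation}
Let $I=\{i,j\}$, let $\pi\colon\Xbar_f\to\PP_{E\minus I}$ be the projection, and let $Y$ be the closure of $\Var(g)$ in $\PP_{E\minus I}$. The fibers of $\pi$ outside $Z_I$ are curves, and $\dim\pi^{-1}(Z_I)\leq n-3$. So every component of the divisor $\pi^*Y$ dominates $Y$.

Over the function field $\KK(Y)$, $f$ is a nonzero bilinear form with determinant zero. It is thus a linear form in $x_i$ times a linear form in $x_j$. Hence $\pi^*Y$ is the reduced sum of an $i$-cylinder $C_i$ and a $j$-cylinder $C_j$. Here $C_i=\PP_{\{i\}}\times D$ for a component $D$ of $L_i$, and $D\to Y$ is birational. It follows that $g$ has degree $d_{jl}(D)$ in $x_l$.

No divisor is a cylinder in both directions, and $C_i$ determines $Y$. Comparing the $i$-cylinders on the two sides of \eqref{eqn-div} gives the bijection, and (a)--(c) follow.
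\end{proof}

\begin{thm}\label{thm-det}
Let $f$ be linked and monic. Then $\Cl(X_f)\neq0$ if and only if $f=\det(\diag(x)+C)$ for some $C\in\KK^{E\times E}$. The matrix $C$ can be chosen symmetric if and only if $\Cl(X_f)=\ZZ/2$.
\end{thm}

\begin{proof}
If $f$ is such a determinant, then by \eqref{eqn-Dodgson} $\Delta_{ij}$ is a product of two square-free polynomials, and a square if $C$ is symmetric. By Lemma \ref{lem-Rayleigh}, $f$ is not inert, and it is ramified in the symmetric case. Conversely, assume that $f$ is not inert.

\smallskip
\emph{Step 1: A matrix of rank one on $X_f$.} Fix a generator $\gamma$ of $\Cl(X_f)$. By Proposition \ref{prop-class}, for every $e$ we can write $\dv(\partial_ef)=D_e+D'_e$ with prime divisors of classes $\gamma$ and $-\gamma$. They coincide in the ramified case.

Put $g_{ii}=\partial_if$. For $i\neq j$, let $g_{ij}$ be the irreducible factor of $\Delta_{ij}$ that corresponds to $D_i$. The other component of its divisor is $D_j$ or $D_j'$ and has class $-\gamma$. Therefore
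\[
\dv(g_{ij})=D_i+D'_j\qquad\text{for all } i,j.
\]
Fix an element $1\in E$. The products $g_{11}g_{ij}$ and $g_{i1}g_{1j}$ have the same divisor, so in $R_f$ they agree up to a nonzero constant. Rescale the $g_{i1}$ with $i\neq1$ to make this constant $1$ when $i=j$. Then rescale the $g_{ij}$ with $1,i,j$ distinct to make it $1$ in general. Now $G=(g_{ij})$ has rank one modulo $f$.

In the ramified case $g_{ij}$ and $g_{ji}$ are proportional. Using square roots in the first rescaling we can keep $g_{i1}=g_{1i}$, and then $G$ is symmetric.

\smallskip
\emph{Step 2: The adjugate.} This step follows \cite{KPV,AV1}. By the Smith normal form over $\KK[E]_{(f)}$, the $k\times k$ minors of $G$ are divisible by $f^{k-1}$. So $Q=\adj(G)/f^{n-2}$ is a polynomial matrix.

The diagonal entries of $G$ have degree $n-1$ and leading forms $x^{E\minus\{i\}}$. The other entries are square-free in $n-2$ variables, so they have smaller degree. Hence $\det G$ has leading form $(x^E)^{n-1}$, which forces $\det G=f^{n-1}$. Likewise the top degree part of $\adj(G)$ is $(x^E)^{n-2}\diag(x)$, so $Q=\diag(x)+C$ with $C$ constant. Finally,
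\[
\det Q=f^{(n-1)^2-n(n-2)}=f,
\]
and $Q$ is symmetric if $G$ is.
\end{proof}

\subsection{The Singular Locus}

\begin{thm}\label{thm-sing}
Let $f$ be linked. Then $\Sing X_f$ has codimension three in $\KK^E$ if and only if $f$ is ramified. In that case $X_f$ has transversal type $uv=w^2$ at the general point of a component of codimension three. Otherwise the codimension is at least four.
\end{thm}

\begin{proof}
By normality the codimension is at least three. Let $\Sigma\subseteq\Sing X_f$ be irreducible of dimension $n-3$. Choose $n-3$ coordinates that are algebraically independent on $\Sigma$, and let $x_i,x_j$ be two of the others. The image of $\Sigma$ in $\KK^{E\minus\{i,j\}}$ is dense in an irreducible hypersurface $\Var(g)$. At each point of $\Sigma$, $f$ vanishes to order at least two and its derivatives vanish. By \eqref{eqn-Rayleigh}, $\Delta_{ij}$ vanishes there to order at least two. Hence $g^2$ divides $\Delta_{ij}$, and $f$ is ramified by Lemma \ref{lem-Rayleigh}.

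Conversely, let $f$ be ramified, so $\Delta_{ij}=g^2$ with $g$ irreducible. The divisors $C_i,C_j$ of Lemma \ref{lem-Rayleigh} do not lie at infinity, so $c=\partial_i\partial_jf$ does not vanish identically on $\Var(g)$. Where $c\neq0$, the functions $u=\partial_if$ and $v=\partial_jf$ can replace $x_j$ and $x_i$ as coordinates. There \eqref{eqn-Rayleigh} reads $cf=uv-g^2$.
\end{proof}

\section{Matroid Support Polynomials}\label{sec-msp}

\subsection{Connectivity and Linked Polynomials}

\begin{prop}\label{prop-linked}
Let $\matM$ be $3$-connected. If $f\in\KK[E]$ is square-free and $\min(f)$ is a support polynomial on $\matM$, then $f$ is linked.
\end{prop}

\begin{proof}
First let $f=\sum c_Bx^B$ be a support polynomial. Suppose that $\dim Z_I\geq n-4$ for a pair $I$. Then $n-4$ coordinates are algebraically independent on $Z_I$. So there is a pair $J$, disjoint from $I$, for which the proper map $Z_I\to\PP_{E\minus(I\cup J)}$ is surjective.

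By Theorem \ref{thm-linking} there is a minor $\matN$ on $I\cup J$ with $\lambda_\matN(I)=2$. This means that $I$ and $J$ are both bases of $\matN$. Write $\matN=\matM/C\setminus D$ with $C$ independent and $D$ coindependent. Setting the variables in $C$ to $\infty$ and those in $D$ to $0$ turns $f$ into a support polynomial $f_\matN$ on $\matN$.

The fiber of $Z_I$ over this point is the set of $y\in\PP_J$ at which $f_\matN$ vanishes identically in the variables $I$. It is nonempty and closed. Since $f_\matN$ is homogeneous, it is stable under simultaneous scaling of both coordinates. So it contains a point whose coordinates are $\infty$ on some $S\subseteq J$ and $0$ on $J\minus S$. This says that $\matN$ has no basis $B$ with $B\cap J=S$. But $S$ is independent, and can be extended to a basis by elements of the basis $I$. This is a contradiction.

In general, let $r=\rank\matM$ and $f_t=t^{-r}f(tx)$. Then $f_0=\min(f)$ is linked. The sets $Z_I(f_t)$ form a proper family over the $t$-line, so by semicontinuity of fiber dimension $f_t$ is linked for general $t$. For $t\neq0$ it is equivalent to $f$.
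\end{proof}

By \cite[\S\S2.2, 5.2]{BW}, the hypothesis holds for matroidal polynomials on $\matM$ after a translation, and for flag matroidal polynomials on terminally strict flags ending in $\matM$. All of Section \ref{sec-linked} applies to these.

\subsection{The Trichotomy and Representability}

\begin{thm}\label{thm-msp}
Let $\chi$ be a support polynomial on a $3$-connected matroid $\matM$ of rank $r$. Then $\chi$ is split or ramified if and only if $\chi=\det(A\diag(x)B^T)$ for some $A,B\in\KK^{r\times E}$. It is ramified if and only if one can take $A=B$. If it is split, then $\Sing X_\chi$ has codimension exactly four.
\end{thm}

\begin{proof}
Fix a basis $T$. Rescaling a row of $A$ and $B$, we may assume $c_T=1$. Put $y_e=x_e$ for $e\in T$ and $y_e=1/x_e$ otherwise. Then $\chi$ is equivalent to the monic polynomial
\[
F=\sum_{S\text{ a basis}}c_S\,y^{E\minus(S\triangle T)}.
\]
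For matrices $A',B'$ of size $T\times(E\minus T)$, put $A=(\mathrm{Id}\mid A')$ and $B=(\mathrm{Id}\mid B')$. By Schur's formula,
\begin{equation}\label{eqn-block}
\chi=\det(A\diag(x)B^T)\iff F=\det\left(\diag(y)+\begin{pmatrix}0&-A'\\ B'^T&0\end{pmatrix}\right).
\end{equation}
Any representation of $\chi$ as in the theorem can be brought into this form by row operations, preserving the condition $A=B$. If $A'=B'$, replacing the two blocks by $\sqrt{-1}A'$ and $\sqrt{-1}A'^T$ gives a symmetric matrix with the same determinant. Every symmetric matrix with zero diagonal blocks arises in this way. By Theorem \ref{thm-det}, it remains to prove the following.

\smallskip
\emph{Claim: If $F=\det(\diag(y)+C)$, then $C_{ij}=0$ whenever $i,j$ are both in $T$ or both outside $T$.}

The principal minor of $C$ on $S$ is nonzero exactly when $T\triangle S$ is a basis. Hence $C_{ii}=0$, and $C_{ij}\neq0$ whenever $i,j$ are adjacent in $\Gamma_T$.

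Give $y_e$ the weight $\varepsilon_e=1$ for $e\in T$ and $\varepsilon_e=-1$ otherwise. Then $F$ is homogeneous, say of weight $w$. By \eqref{eqn-Dodgson}, the entries $g_{ij}$ of the adjugate are homogeneous and nonzero in the graded domain $R_F$. The adjugate has rank one over $R_F$, so the weight of $g_{ij}$ has the form $\alpha_i+\beta_j$, where $\alpha_j+\beta_j=w-\varepsilon_j$.

For $i\neq j$, the coefficient of $y^{E\minus\{i,j\}}$ in $g_{ij}$ is $-C_{ij}$. So $C_{ij}\neq0$ implies $\alpha_i+\beta_j=w-\varepsilon_i-\varepsilon_j$. With $u_i=2\alpha_i+\varepsilon_i$, this reads
\[
u_j-u_i=\varepsilon_i+\varepsilon_j.
\]
Thus $u$ is constant along the edges of the connected graph $\Gamma_T$, hence constant. Therefore $C_{ij}\neq0$ implies $\varepsilon_i=-\varepsilon_j$, proving the claim.

\smallskip
Finally, if $\chi$ is split, the local ring of $X_\chi$ at the origin is not factorial. By Grothendieck's theorem the singular locus has codimension at most four in $\KK^E$, and Theorem \ref{thm-sing} gives equality.
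\end{proof}

Together with Proposition \ref{prop-class} and Theorem \ref{thm-sing}, this proves Theorem \ref{thm-A} except for terminality. By the Cauchy--Binet formula,
\begin{equation}\label{eqn-CB}
\det(A\diag(x)B^T)=\sum_{|S|=r}\det(A_S)\det(B_S)\,x^S,
\end{equation}
where $A_S$ is the submatrix with columns $S$. We deduce:

\begin{cor}\label{cor-rep}
A $3$-connected matroid supports a polynomial with singular locus of codimension three if and only if it is representable over $\KK$. It supports a polynomial with non-factorial hypersurface if and only if its bases are the common bases of two matroids representable over $\KK$.
\end{cor}

\begin{exa}
Codimension four does not force representability. The V\'amos matroid is $3$-connected of rank four and is not representable. Its ground set is the union of four pairs $a,b,c,d$, and its dependent four-element sets are $ab,ac,ad,bc,bd$. Take pairs of points on four lines in $\PP^3$, general subject to the condition that $b,c,d$ meet $a$. This realizes exactly the first three dependencies. Asking instead that $c,d$ meet $b$ realizes exactly the last two. So the V\'amos matroid supports a split polynomial.
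\end{exa}

\begin{cor}\label{cor-almost-all}
As $n\to\infty$, the proportion of matroids $\matM$ on $\{1,\dots,n\}$ with the following property tends to one: over every $\KK$, each square-free $f$ for which $\min(f)$ is a support polynomial on $\matM$ is linked and inert, so that $R_f$ is factorial.
\end{cor}

\begin{proof}
Almost all matroids are $3$-connected \cite{OSWW}. For $n\geq12$ at most $2^{n^3/4}$ matroids are representable over some field \cite{Nelson}. So at most $2^{n^3/2}$ arise as common bases of two representable ones, while the number of all matroids is doubly exponential in $n$ \cite{Knuth}. By Corollary \ref{cor-rep}, for almost all $\matM$ the polynomial $\min(f)$ is inert.

If $f$ were not inert, $\Delta_{ij}(f)$ would be a product of two square-free polynomials. The same would hold for its lowest form $\Delta_{ij}(\min f)$, contradicting Lemma \ref{lem-Rayleigh}(a).
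\end{proof}

\section{Basis Polynomials}\label{sec-basis}

Theorem \ref{thm-B} follows from Theorem \ref{thm-msp} and the next statement. Its proof uses scaling and pivoting arguments familiar from the theory of totally unimodular matrices.

\begin{prop}\label{prop-basis}
Let $\matM$ be connected of positive rank, and $p=\operatorname{char}\KK$. Then $\Psi_\matM=\det(A\diag(x)B^T)$ for some $A,B$ if and only if $\matM$ is quaternary $(p=2)$, ternary $(p=3)$, or sixth-root-of-unity $(p\neq2,3)$. One can take $A=B$ if and only if $\matM$ is binary $(p=2)$, ternary $(p=3)$, or regular $(p\neq2,3)$.
\end{prop}

\begin{proof}
Let $\zeta$ be a primitive complex sixth root of unity, and fix a ring homomorphism $\varphi\colon\ZZ[\zeta]\to\KK$.

The conditions are sufficient by \eqref{eqn-CB}. For a sixth-root-of-unity matrix, let $A$ and $B$ be the images of it and of its complex conjugate under $\varphi$. For a matrix $A$ over $\FF_4$, let $B$ be its Frobenius conjugate. For a regular, binary or ternary representation, take $B=A$.

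For necessity, fix a basis $T$ and normalize to $A=(\mathrm{Id}\mid A')$, $B=(\mathrm{Id}\mid B')$. For $S\subseteq E$ with $|S\cap T|=|S\minus T|$, let $A'[S]$ be the submatrix with rows $S\cap T$ and columns $S\minus T$. By \eqref{eqn-CB},
\begin{equation}\label{eqn-01}
\det A'[S]\cdot\det B'[S]=\begin{cases}1&\text{if $T\triangle S$ is a basis},\\0&\text{otherwise}.\end{cases}
\end{equation}
In particular $B'_{ij}=1/A'_{ij}$ on the edges of $\Gamma_T$.

\smallskip
\emph{Step 1: Both matrices vanish off the edges of $\Gamma_T$.} Otherwise choose a counterexample $(i,j)$ at minimal distance in $\Gamma_T$, say with $A'_{ij}\neq0=B'_{ij}$. Let $S$ be the vertex set of a shortest path from $i$ to $j$. By minimality, $B'[S]$ is supported on this path, and $A'[S]$ on the cycle obtained by adding $(i,j)$. A path has one perfect matching and a cycle has two. So $\det B'[S]=1/\alpha$ and $\det A'[S]=\alpha+\alpha'$ with $\alpha,\alpha'\neq0$. The unique matching also shows that $T\triangle S$ is a basis. Now \eqref{eqn-01} gives $\alpha'=0$, a contradiction.

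\smallskip
\emph{Step 2: Scaling.} Let $S$ induce a chordless cycle in $\Gamma_T$. By Step 1, $\det A'[S]=\alpha+\alpha'$ and $\det B'[S]=1/\alpha+1/\alpha'$, with one term for each perfect matching. By \eqref{eqn-01}, the ratio $q=\alpha/\alpha'$ satisfies $2+q+q^{-1}\in\{0,1\}$, so $q^6=1$. The alternating product of the entries of $A'$ around the cycle is $\pm q^{\pm1}$. Chordless cycles generate $H_1(\Gamma_T,\ZZ)$, so the alternating product around every cycle is a sixth root of unity.

Scale the rows and columns of $A'$ so that its entries on a spanning tree are $1$, and scale $B'$ inversely. This preserves \eqref{eqn-01}. Now all nonzero entries of $A'$ are sixth roots of unity in $\KK$.

\smallskip
\emph{Step 3: The minors.} If $p=2$, then $A'$ is defined over $\FF_4$ and $B'$ is its Frobenius conjugate. If $p=3$, then $A'=B'$ is defined over $\FF_3$. In both cases \eqref{eqn-01} says that $A$ represents $\matM$.

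Let $p\neq2,3$. Lift $A'$ along $\varphi$ to a matrix $\tilde A$ whose nonzero entries are powers of $\zeta$. Its complex conjugate lifts $B'$. So the left side of \eqref{eqn-01} is the image in $\KK$ of the integer $|\det\tilde A[S]|^2$.

Suppose some minor $\delta$ of $\tilde A$ is neither zero nor a power of $\zeta$, and take one of least size. Repeatedly passing to the Schur complement of a nonzero entry reduces its submatrix to size two. At each stage all proper minors remain zero or powers of $\zeta$, and the determinant changes by a power of $\zeta$. Hence $\delta$ is a sum of two powers of $\zeta$, so $|\delta|^2\in\{3,4\}$. Neither number is $0$ or $1$ in $\KK$, a contradiction. So $(\mathrm{Id}\mid\tilde A)$ is a sixth-root-of-unity matrix, and it represents $\matM$ by \eqref{eqn-01}.

\smallskip
Finally, if $A=B$, then \eqref{eqn-01} shows that $A'$ has entries $0,\pm1$ without any scaling. Step 3 then produces a binary, ternary or regular representation.
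\end{proof}

Loops and parallel elements change $X_{\Psi_\matM}$ only by an affine space factor, and a disconnected simple matroid has reducible $\Psi_\matM$. So the following decides factoriality of all basis hypersurfaces of degree at least two.

\begin{cor}\label{cor-all-matroids}
Let $\matM$ be simple and connected of rank $r\geq2$. Then $\KK[E]/(\Psi_\matM)$ is factorial if and only if $\matM$ is $3$-connected and is not quaternary $(p=2)$, not ternary $(p=3)$, or not sixth-root-of-unity $(p\neq2,3)$.
\end{cor}

\begin{proof}
By Theorem \ref{thm-B} we may assume that $\matM$ is not $3$-connected. If $n=3$, the hypersurface is the cone over a smooth conic, which is not factorial. Otherwise $\matM$ is a $2$-sum of matroids $\matM_1,\matM_2$ along an element $e$ \cite[\S8.3]{Oxley}. Both have rank at least two, as $\matM$ is simple. Then
\[
\Psi_\matM=g\,\Psi_{\matM_2\setminus e}+\Psi_{\matM_1\setminus e}\,h,\qquad g=\Psi_{\matM_1/e},\quad h=\Psi_{\matM_2/e}.
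\]
The forms $g,h$ use disjoint variables and have degrees strictly between $0$ and $r$. A minimal prime of $(g,h)$ in $\KK[E]/(\Psi_\matM)$ is homogeneous of height one. If it were generated by a form $u$, then by degree $u$ would divide both $g$ and $h$ in $\KK[E]$. This is impossible.
\end{proof}

\section{Jets and Terminal Singularities}\label{sec-jets}

From now on $\KK$ has characteristic zero. Let $f$ be irreducible and square-free, and $X=X_f$. Write $\scrL_m(X)$ for its $m$-th jet scheme, and $\scrL_m(X,W)$ for the jets lying over $W\subseteq X$.

Since $X$ has rational singularities \cite{BMW}, $\scrL_m(X)$ is an irreducible local complete intersection of dimension $(m+1)(n-1)$ \cite{Mustata}. By \cite{EMY}, $X$ is terminal if and only if all $\scrL_m(X)$ are normal. The next formula is a direct consequence of the estimate of minimal log discrepancies in \cite{BMW}.

\begin{prop}\label{prop-jets}
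Let $X^{(d)}$ be the set of points of $X$ of multiplicity exactly $d$. For $P\in X^{(d)}$ we have $\dim\scrL_m(X,P)=mn-\max(0,m+1-d)$. Hence
\[
\dim\scrL_m(X,\Sing X)=\max_{d\geq2}\big(\dim X^{(d)}+mn-\max(0,m+1-d)\big).
\]
\end{prop}

\begin{proof}
The jets of $\KK^E$ at $P$ form an affine space of dimension $mn$. In it, $\scrL_m(X,P)$ is cut out by the coefficients of $t^d,\dots,t^m$ in $f(x(t))$. This gives the lower bound, and equality if $d>m$.

By the proof of \cite[Thm.~1.1]{BMW}, the minimal log discrepancy of $(\KK^E,X)$ at $P$ is at least $n-d$. By the arc space description in \cite{EMY}, this means that the arcs through $P$ with contact order at least $m+1$ along $X$ have codimension at least $(m+1)+(n-d)$. This is the upper bound.
\end{proof}

\begin{lem}\label{lem-mult}
Let $f$ be linked. If $W\subseteq X^{(d)}$ is irreducible of codimension $c\geq3$ in $\KK^E$, then $d\leq\max(2,c-2)$.
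\end{lem}

\begin{proof}
Suppose that $d\geq\max(3,c-1)$. Choose $S$ of size $c$ such that $W$ dominates $\KK^{E\minus S}$. Choose $S'\subset S$ of size one if $c=3$, and of size two otherwise. For $w\in W$, restrict $f$ to $w+\KK^S$ and expand in the $x_s-w_s$ with $s\in S$. All monomials are square-free of degree at least $d$, so each involves a variable from $S'$. Hence $f$ vanishes on $w+\KK^{S\minus S'}$. As $w$ varies, these spaces sweep out a set of dimension at least $n-2$. Its closure is a cylinder in the directions $S\minus S'$, of which there are at least two. This contradicts Definition \ref{dfn-linked}.
\end{proof}

\begin{cor}\label{cor-terminal}
Let $f$ be linked. If $f$ is inert or split, then $X$ is terminal and all its jet schemes are normal. If $f$ is ramified, then $X$ is not terminal, and $\dim\scrL_m(X,\Sing X)=(m+1)(n-1)-1$ for all $m\geq1$.
\end{cor}

\begin{proof}
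For $W$ as in Lemma \ref{lem-mult}, Proposition \ref{prop-jets} gives
\begin{equation}\label{eqn-bound}
\dim\scrL_m(X,W)\leq(m+1)(n-1)-(c-d).
\end{equation}
If $W\subseteq\Sing X$, then $c-d\geq2$ unless $(c,d)=(3,2)$, in which case equality holds in \eqref{eqn-bound} for $m\geq1$. By Theorem \ref{thm-sing}, the exception occurs exactly when $f$ is ramified. Then $X$ has a transversal singularity $uv=w^2$, which is not terminal. Otherwise each $\scrL_m(X)$ is a local complete intersection that is regular in codimension one, hence normal.
\end{proof}

This completes the proof of Theorem \ref{thm-A}. In \cite[\S7.4]{BW} it is also asked how many components the \emph{$m$-contact locus} has. This is the set of $m$-jets of $\KK^E$ over $\Sing X$ along which $f$ has order exactly $m$.

\begin{cor}
Let $f$ be a configuration polynomial of a $3$-connected matroid. Then $\scrL_m(X,\Sing X)$ is irreducible for all $m\geq1$. For $m\geq2$ the $m$-contact locus is irreducible of codimension $m+1$.
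\end{cor}

\begin{proof}
By \cite[Main Theorem]{DSW}, $\Sigma=\Sing X$ is irreducible of codimension three. The set $\scrL_m(X,\Sigma)$ is cut out of $\Sigma\times\KK^{mn}$ by $m-1$ equations, so all its components have dimension at least $(m+1)(n-1)-1$. By Lemma \ref{lem-mult} and \eqref{eqn-bound}, they all dominate $\Sigma$.

By Theorem \ref{thm-sing}, for $m\geq2$ the general fiber is the product of an affine space with the $(m-2)$-jets of the surface $uv=w^2$, which are irreducible by \cite{Mustata}. For $m=1$ it is an affine space. So there is only one component. The contact locus is the complement of $\scrL_m(X,\Sigma)$ in the irreducible set $\scrL_{m-1}(X,\Sigma)\times\KK^n$, which has dimension one larger.
\end{proof}

\section{Feynman Diagrams}\label{sec-Feynman}

Let $G$ be a connected graph with vertices $V$ and edges $E$, whose graphic matroid $\matM_G$ is $3$-connected. Attach masses $m_e$ to the edges, and momentum vectors $p(v)$ with sum zero to the vertices. Let $\mathsf S=(p(u)\cdot p(v))_{u,v\in V}$ be the Gram matrix, of rank $\rho$. The Symanzik and Lee--Pomeransky polynomials are
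\[
\scrU=\sum_Tx^{E\minus T},\qquad
\scrF_0=\sum_F|p(F_1)|^2x^{E\minus F},\qquad
\scrG=\scrU\cdot\Big(1+\sum_em_e^2x_e\Big)+\scrF_0.
\]
Here $T$ runs over spanning trees, $F=F_1\sqcup F_2$ runs over spanning $2$-forests, and $p(F_1)$ is the total momentum at the vertices of $F_1$.

\begin{dfn}
The kinematics are \emph{nondegenerate} if no variable divides $\scrF_0$, and $\scrF_0$ is a support polynomial on a matroid that has the cographic matroid $\matM_G^\perp$ as a quotient.
\end{dfn}

The second condition holds for nonzero scalar momenta and for general kinematics; see \cite[\S6.4]{BW}.

\begin{proof}[Proof of Theorem \ref{thm-C}]
The polynomial $f=x_0\scrU+\scrF_0$ is a support polynomial on a matroid $\mathsf Q$ on $E\sqcup\{0\}$ with $\mathsf Q/0=\matM_G^\perp$. The element $0$ is neither a loop nor a coloop. It is in no series pair, since no variable divides $\scrF_0$. So $\mathsf Q$ is $3$-connected by the dual of \cite[Prop.~8.2.7]{Oxley}, and $f$ is linked.

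Let the rows of $A$ be a basis of $H_1(G,\ZZ)\subseteq\ZZ^E$, let $W\subseteq\KK^E$ be their span, and put $Q=A\diag(x)A^T$. Then $\scrU=\det Q$. For $w\in\KK^E$, let $A_w$ be $A$ with the row $w$ appended. For scalar momenta equal to the boundary of $w$, one has $\scrF_0=\det(A_w\diag(x)A_w^T)$ \cite{Patterson}. In general $\scrF_0$ is linear in $\mathsf S$. Writing $\mathsf S$ as a sum of $\rho$ scalar Gram matrices gives $w_1,\dots,w_\rho$ with
\begin{equation}\label{eqn-F0}
\scrF_0=\sum_{k=1}^\rho\det(A_{w_k}\diag(x)A_{w_k}^T).
\end{equation}
The boundaries of the $w_k$ are linearly independent. So the $w_k$ are independent modulo $W$, and $q(z)=\sum_k(w_k\cdot z)^2$ is a quadratic form of rank $\rho$ on $W^\perp$.

\smallskip
\emph{Step 1: Small rank.} If $\rho=2$, put $w=w_1+\sqrt{-1}\,w_2$ and $w'=w_1-\sqrt{-1}\,w_2$. If $\rho=1$, put $w=w'=w_1$. Then $\scrF_0=\det(A_w\diag(x)A_{w'}^T)$, as the right side is symmetric and bilinear in $w,w'$. Appending the column $(0,\dots,0,1)^T$ for $x_0$ to both matrices gives a representation of $f$. By Theorem \ref{thm-msp}, $f$ is not inert, and it is ramified if $\rho=1$.

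\smallskip
\emph{Step 2: The Deletion-Contraction locus at $0$.} The affine part of $L_0$ is defined by $\scrU$ and $\scrF_0$. Let $X^\circ\subseteq X_\scrU$ be the open set where all $x_e$ and all $\partial_e\scrU$ are nonzero. A component of $L_0$ that misses $X^\circ$ has a constant coordinate or is a cylinder. Proposition \ref{prop-positive} excludes both. So the type of $f$ can be read off on $X^\circ$.

On $X^\circ$ the matrix $Q$ has corank one. Locally $\adj(Q)=c\,vv^T$, where $c$ is a unit and $v$ spans the kernel. Put $u=A^Tv\in W$ and $z=\diag(x)u\in W^\perp$. All $u_e$ are nonzero, since $\partial_e\scrU=c\,u_e^2$. The map $x\mapsto(u,z)$ identifies $X^\circ$ with an open subset of $((W\minus\{0\})\times W^\perp)/\KK^\times$, with inverse $x_e=z_e/u_e$.

Expanding the determinants in \eqref{eqn-F0} along their last row and column gives $\scrF_0=-c\,q(z)$ on $X^\circ$. Hence $L_0$ is generically reduced if $\rho\geq2$, and also irreducible if $\rho\geq3$. With Step 1, $f$ is ramified, split or inert according as $\rho=1$, $\rho=2$ or $\rho\geq3$.

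\smallskip
Finally, $f$ is homogeneous, so the open subset $x_0\neq\sum m_e^2x_e$ of $X_f$ is isomorphic to $\KK^\times\times X_\scrG$. Thus $X_\scrG$ inherits factoriality from $X_f$, and terminality by Corollary \ref{cor-terminal}.
\end{proof}

\section{Future Directions}

\subsection{Singular Loci in the Factorial Case}

In case (c) of Theorem \ref{thm-A} we only bound the codimension of the singular locus from below. Cases (a) and (b) are modeled on symmetric and general determinants, which are singular in codimensions three and four. The next member of this series is the Pfaffian, singular in codimension six.

\begin{question}
Which support polynomials carry an Ulrich module of rank two? For basis polynomials in characteristic zero, is this governed by representations over the quaternions?
\end{question}

\subsection{Lower Connectivity}

Basis polynomials decompose along $2$-separations, which gave Corollary \ref{cor-all-matroids}. General support polynomials need not decompose in this way.

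\begin{question}
Which class groups occur for support polynomials on a connected matroid that is not $3$-connected?
\end{question}

\subsection{Excluded Minors}

The five classes of matroids in Theorem \ref{thm-B} are each characterized by a finite list of excluded minors; see \cite{Oxley}. Minors of $\matM$ correspond to coordinate slices of $\Xbar_{\Psi_\matM}$.

\begin{question}
Can these characterizations be derived uniformly from a Lefschetz theorem for class groups?
\end{question}

\end{document}
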